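\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\adim}{adim}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title[A classification of AV sequences]{The possible shapes of unexpectedness: a classification of AV sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

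\begin{abstract}
For a subscheme $X\subseteq\PP^n$ and an integer $j\ge0$, the sequence $AV_{X,j}(m)$ records by how much a general point of multiplicity $m$ fails to impose independent conditions on the forms of degree $m+j$ vanishing on $X$. Favacchio, Guardo, Harbourne and Migliore proved that it is a shifted $O$-sequence. We determine exactly which sequences occur as $X$ and $j$ vary, for every $n\ge2$ and in every characteristic. There are restrictions beyond Macaulay's bound, and they depend on the characteristic. In particular, in characteristic zero all AV sequences in the plane are unimodal. We also solve the problem in which $j$ is fixed and $n$ varies. In that case every $O$-sequence comes from an irreducible arithmetically Cohen-Macaulay variety, and every finite one comes both from a smooth arithmetically Cohen-Macaulay curve and from a finite set of points.
\end{abstract}

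\maketitle

\section{Introduction}

A basic question of interpolation is whether a general multiple point lowers the dimension of a linear system by as much as a count of conditions predicts. It need not. The quadrics containing two skew lines in $\PP^3$ form a vector space of dimension 4, and a double point should impose 4 conditions. Nevertheless, the two planes joining a general point $P$ to the lines form such a quadric, and it is singular at $P$. The systematic study of such \emph{unexpected hypersurfaces} began in \cite{CHMN}, prompted by an example in \cite{DIV}. The degrees and multiplicities for which they can occur for finite sets of points were found in \cite{HMNT}, and later developments are surveyed in \cite{HMN}.

Favacchio, Guardo, Harbourne and Migliore \cite{FGHM} introduced a sequence that measures the failure. Let $X\subseteq\PP^n$ be a subscheme with saturated ideal $I_X\subseteq R=K[x_0,\dots,x_n]$, and let $P$ be a general point. The \emph{actual} and \emph{virtual} dimensions are
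\[
\adim(X,t,m)=\dim[I_X\cap I_P^m]_t,\qquad \vdim(X,t,m)=\dim[I_X]_t-\binom{m-1+n}{n}.
\]
One says that $X$ admits an unexpected hypersurface of degree $t$ for multiplicity $m$ if the first number is positive and exceeds the second. For $j\ge0$ and $m\ge1$ one sets
\[
AV_{X,j}(m)=\adim(X,m+j,m)-\vdim(X,m+j,m).
\]
We write $\av_{X,j}(k)=AV_{X,j}(k+1)$ for $k\ge0$, and we call a non-zero sequence of the form $\av_{X,j}$ an \emph{AV sequence in $\PP^n$}.

The central result on these sequences is \cite[Theorem 3.4]{FGHM}: an AV sequence in $\PP^n$ is the Hilbert function of a quotient of $R$, that is, an $O$-sequence $h$ with $h(1)\le n+1$. More is known in special situations. For instance, if $X$ is an irreducible arithmetically Cohen-Macaulay (ACM) curve in $\PP^3$ in characteristic zero, then $\av_{X,1}$ is unimodal and its increasing part is differentiable \cite[Theorem 4.4]{FGHM}. This leads to two questions. Is Macaulay's bound the only general restriction? If not, what are all of the restrictions? We are not aware of an earlier answer to either question, and we answer both here.

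Section \ref{s.background} collects the notation and the standard facts that we use. In Section \ref{s.restrictions} we find the new restrictions. The proof of \cite[Theorem 3.4]{FGHM} depends on the lexicographic order, and it makes no use of the fact that $I_X$ is saturated. By differentiating with respect to $P$, we show in characteristic zero that an ideal with Hilbert function $\av_{X,j}$ can be obtained from any monomial order in which $x_0$ is the largest variable (Theorem \ref{t.ideal}). The reverse lexicographic order then brings saturation into play.

In Section \ref{s.classification} we show by an explicit construction that there are no further restrictions. This gives our main result, Theorem \ref{t.main}: \emph{for $n\ge2$, the AV sequences in $\PP^n$ are exactly the Hilbert functions of the rings $R/J$, where $J$ is a proper strongly stable ideal such that, for each minimal generator $u$ of $J$ divisible by $x_n$,}
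\[
\begin{array}{ll}
x_1^{\deg u}\in J & \text{if }\operatorname{char}K=0,\\[2pt]
x_1^{a}\in J\text{ for some }a & \text{if }\operatorname{char}K>0.
\end{array}
\]
The theorem also classifies the AV sequences of the ACM subschemes of each codimension $c\ge2$. Corollaries \ref{c.easy} and \ref{c.numerical} put the condition above in numerical form. In $\PP^2$, in characteristic zero, it says that the sequence is differentiable up to some degree (possibly infinite) and non-increasing from there on (Corollary \ref{c.plane}).

The schemes of Section \ref{s.classification} are in general non-reduced, and $j$ is large. In the last two sections $j$ is prescribed and the schemes are reduced. In Section \ref{s.reduced} we show that every $O$-sequence with $h(1)\le n-1$ comes from a reduced subscheme of $\PP^n$, and from a finite set of points if it is finite (Theorem \ref{t.reduced}). The bound $n-1$ is sharp for every pair $(n,j)$ (Proposition \ref{p.sharp}). In Section \ref{s.ACM} we show that every $O$-sequence comes from an irreducible ACM variety in some projective space, and every finite one from a smooth ACM curve (Theorem \ref{t.ACM}). So the unimodality found in \cite{FGHM} for curves in $\PP^3$ does not extend to ACM curves in general.

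These results give complete answers when either $n$ or $j$ is fixed. When both are fixed and $h(1)\in\{n,n+1\}$, our answer is partial. We give an explicit value of $j$ from which on a given AV sequence occurs, but we do not determine the least such $j$, or when $X$ can be taken reduced.

\section{Background}\label{s.background}

Throughout, $K$ is an algebraically closed field, of arbitrary characteristic unless we say otherwise. We assume $n\ge2$ and set
\[
R=K[x_0,\dots,x_n],\qquad S=K[x_1,\dots,x_n],\qquad Q=(1,0,\dots,0).
\]
The letter $j$ denotes a non-negative integer, and we always put $r=j+1$.

An \emph{$O$-sequence} is the Hilbert function $h=h_A$ of a non-zero standard graded $K$-algebra $A$. It is \emph{finite} if it is eventually zero, and a finite list is understood to continue with zeros. We put $\Delta h(0)=h(0)$ and $\Delta h(k)=h(k)-h(k-1)$ for $k>0$, and we call $h$ \emph{differentiable} if $\Delta h$ is an $O$-sequence.

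A monomial ideal $J$ is \emph{strongly stable} if $x_lv\in J$ implies $x_iv\in J$ for all monomials $v$ and all $i<l$. Such an ideal is fixed by every \emph{shear}, by which we mean an automorphism $x_0\mapsto x_0$, $x_i\mapsto x_i+a_ix_0$ $(1\le i\le n)$. Lex-segment ideals are strongly stable. By Macaulay's theorem \cite[Section 4.2]{BH}, each $O$-sequence with $h(1)\le n+1$ equals $h_{R/L}$ for a lex-segment ideal $L$.

We write $\gin(I)$ for the generic initial ideal of $I$ in the \emph{reverse} lexicographic order with $x_0>\dots>x_n$, and $\pd$ for projective dimension. The following facts are standard; see \cite{BS}, \cite[Chapter 15]{E} and \cite{Gr}.
\begin{itemize}
\item[(G1)] Passing to $\gin$ preserves inclusions and Hilbert functions, and it fixes strongly stable ideals.
\item[(G2)] In characteristic zero $\gin(I)$ is strongly stable. If in addition $\pd R/I\le c$, then $\gin(I)$ is generated by monomials in $x_0,\dots,x_{c-1}$.
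\item[(G3)] If an initial ideal of $I$ is generated by monomials in $x_0,\dots,x_{c-1}$, then $\pd R/I\le c$.
\end{itemize}
A proper homogeneous ideal $I$ is saturated if and only if $\pd R/I\le n$.

The definition of $\av_{X,j}$ makes sense with any homogeneous ideal $I$ in place of $I_X$, and we then write $\av_{I,j}$. Here is the result that we are going to sharpen.

\begin{theorem}[{\cite[Theorem 3.4]{FGHM}}]\label{t.FGHM}
Let $X\subseteq\PP^n$ be a subscheme, and let $G$ be the lexicographic generic initial ideal of $I_X$. Then $\av_{X,j}$ is the Hilbert function of $R/(G:x_0^{r})$.
\end{theorem}

As in Green's theory of partial elimination ideals \cite{Gr}, we filter $R$ by the degree in $x_0$.

\begin{notation}
For $f=\sum_a f_ax_0^a$ with $f_a\in S$, let
\[
\tau(f)=\sum_{a\ge r}f_ax_0^{a-r}.
\]
The map $\tau$ is $S$-linear. It sends $[R]_{k+r}$ onto $[R]_k$, with kernel $[I_Q^{k+1}]_{k+r}$.
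\end{notation}

Part (i) of the next lemma is essentially \cite[Lemma 2.11]{FGHM}.

\begin{lemma}\label{l.basic}
Let $I\subseteq R$ be a homogeneous ideal.
\begin{itemize}
\item[(i)] For every point $P$ we have $\av_{I,j}(k)\le\dim[R/(I+I_P^{k+1})]_{k+r}$, with equality for general $P$. For $P=Q$ the right side equals $\dim[R/\tau(I)]_k$.
\item[(ii)] If $I\subseteq I'$, then $\av_{I,j}\ge\av_{I',j}$.
\item[(iii)] If $I$ is a monomial ideal fixed by all shears, then $\av_{I,j}=h_{R/(I:x_0^r)}$.
\item[(iv)] If $F$ is a non-zero form of degree $b$, then $\av_{FI,j+b}=\av_{I,j}$.
\end{itemize}
\end{lemma}

\begin{proof}
For every $P$, the target of the map $[I]_{k+r}\to[R/I_P^{k+1}]_{k+r}$ has dimension $\binom{k+n}{n}$. Its cokernel therefore has dimension
\[
\binom{k+n}{n}-\dim[I]_{k+r}+\dim[I\cap I_P^{k+1}]_{k+r}.
\]
This is upper semicontinuous in $P$ and equals $\av_{I,j}(k)$ for general $P$. For $P=Q$ the map can be identified with $\tau$. This proves (i), and (ii) follows.

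In (iii) we have $\tau(I)=I:x_0^r$. The orbit of $Q$ under the shears is dense, so equality holds in (i) at $Q$. For (iv), note that $FI\cap I_P^m=F(I\cap I_P^m)$ whenever $F(P)\neq0$.
\end{proof}

\section{Initial ideals and restrictions on AV sequences}\label{s.restrictions}

For the lexicographic order, the leading monomials of $\tau(I)$ are the monomials of $\init(I):x_0^r$. This is the reason for Theorem \ref{t.FGHM}. For other orders they need not span an ideal, since $\tau(I)$ is only an $S$-module. In characteristic zero we can make up for the missing multiplication by $x_0$ by letting the general point move. Differentiation with respect to a moving point is a classical device in the study of osculating spaces; see for instance \cite{GH}.

\begin{notation}
Let $E=K(t_1,\dots,t_n)$ and $R_E=E[x_0,\dots,x_n]$. Let $\sigma$ be the shear $x_i\mapsto x_i+t_ix_0$ of $R_E$. For a homogeneous ideal $I\subseteq R$, let $I^\sigma$ be the $E$-span of $\sigma(I)$, which is an ideal of $R_E$. We identify monomial ideals of $R_E$ with monomial ideals of $R$.
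\end{notation}

\begin{theorem}\label{t.ideal}
Assume $\operatorname{char}K=0$. Let $I\subseteq R$ be a homogeneous ideal, and fix any monomial order with $x_0>x_i$ for all $i\ge1$. Let $J$ be the span of the leading monomials of the non-zero forms in $\tau(I^\sigma)$. Then $J$ is an ideal, it contains $\init(I^\sigma):x_0^r$, and $h_{R/J}=\av_{I,j}$.
\end{theorem}

\begin{proof}
Expanding $\sigma(f)$ at $Q$ is the same as expanding $f$ at $(1,t_1,\dots,t_n)$. The rank of a matrix over $K[t_1,\dots,t_n]$ equals the rank of a general specialization. So Lemma \ref{l.basic}(i) gives
\[
\av_{I,j}(k)=\dim_E[R_E/\tau(I^\sigma)]_k=\dim[R/J]_k .
\]
If a form $f\in I^\sigma$ has leading monomial $x_0^rv$, then $\tau(f)$ has leading monomial $v$. Hence $J\supseteq\init(I^\sigma):x_0^r$. Since $\tau$ is $S$-linear, $x_iJ\subseteq J$ for $i\ge1$. It remains to prove that $x_0J\subseteq J$.

For $1\le i\le n$ consider the derivation
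\[
D_i=\frac{\partial}{\partial t_i}-x_0\frac{\partial}{\partial x_i}
\]
of $R_E$. It kills $x_0$ and each $x_l+t_lx_0$, so it kills $\sigma(R)$. It also maps $E$ to $E$. Therefore $D_i(I^\sigma)\subseteq I^\sigma$.

Let $f=\sum_af_ax_0^a\in[I^\sigma]_{k+r}$, with $f_a\in E[x_1,\dots,x_n]$, and assume $g=\tau(f)\ne0$. The form
\[
f^*=(k+1)x_0f+\sum_{i=1}^nx_iD_if
\]
lies in $I^\sigma$. Since $f_a$ has degree $k+r-a$, Euler's formula gives
\[
f^*=\sum_a(a-r+1)f_ax_0^{a+1}+\sum_{i=1}^nx_i\frac{\partial f}{\partial t_i}.
\]
The term with $a=r-1$ has coefficient zero. Consequently
\[
\tau(f^*)=\sum_{a\ge r}(a-r+1)f_ax_0^{a-r+1}+\sum_{i=1}^nx_i\frac{\partial g}{\partial t_i}.
\]
As the characteristic is zero, the first sum involves exactly the same monomials as $x_0g$. Each monomial of the second sum has the form $x_iv$, where $i\ge1$ and $v$ occurs in $g$, so it is smaller than $x_0\init(g)$. Thus $\tau(f^*)$ has leading monomial $x_0\init(g)$.
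\end{proof}

We will keep track of the projective dimension by means of a parameter $c$. For arbitrary subschemes one takes $c=n$.

\begin{definition}
Let $2\le c\le n$ and $R'=K[x_0,\dots,x_{c-1}]$. A proper strongly stable ideal $J\subset R$ is \emph{$c$-admissible} if every minimal monomial generator $u$ of $J$ with $u\notin R'$ satisfies the following condition:
\begin{itemize}
\item if $\operatorname{char}K=0$, then $x_1^{\deg u}\in J$;
\item if $\operatorname{char}K>0$, then some power of $x_1$ lies in $J$.
\end{itemize}
We say \emph{admissible} in place of $n$-admissible.
\end{definition}

\begin{proposition}\label{p.necessary}
Let $2\le c\le n$, let $X\subseteq\PP^n$ be a subscheme with $\pd R/I_X\le c$, and assume that $h=\av_{X,j}$ is non-zero. Then $h=h_{R/J}$ for a $c$-admissible ideal $J$.
\end{proposition}

\begin{proof}
Write $I=I_X$.

\emph{Characteristic zero.} We use the reverse lexicographic order, and we choose coordinates so that $\init(I)=\gin(I)$. Then also $\init(I^\sigma)=\gin(I)$. Indeed, in each degree the Pl\"ucker coordinate of $I^\sigma$ corresponding to $\gin(I)$ is non-zero at $t_1=\dots=t_n=0$, and the greater coordinates vanish after every change of variables.

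Let $J_1$ be the ideal given by Theorem \ref{t.ideal}, and let $B=\gin(I):x_0^r\subseteq J_1$. By (G2), $B$ is strongly stable and is generated by monomials in $R'$. Let $e$ be the least integer with $x_1^e\in B$, or $e=\infty$ if there is none.

Suppose $k<e$. Then every monomial in $[\gin(I)]_{k+r}$ is divisible by $x_0^r$, since otherwise strong stability would give $x_0^rx_1^k\in\gin(I)$. Hence
\[
\dim[B]_k=\dim[I]_{k+r}\ge\dim_E[\tau(I^\sigma)]_k=\dim[J_1]_k ,
\]
and so $[B]_k=[J_1]_k$.

Now put $J=\gin(J_1)$. By (G1) and (G2), $J$ is strongly stable, $h_{R/J}=h$, and $J\supseteq B$ with equality in degrees less than $e$. The minimal generators of $J$ of degree less than $e$ are thus minimal generators of $B$, and they lie in $R'$. Any minimal generator $u\notin R'$ therefore has degree at least $e$, and $x_1^{\deg u}\in B\subseteq J$.

\emph{Positive characteristic.} By Theorem \ref{t.FGHM} there is a lex-segment ideal $L$ with $h_{R/L}=h$. If $I=0$, or if $L$ contains a power of $x_1$, we take $J=L$. Otherwise $L\subseteq(x_0)$, so
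\begin{equation}\label{e.large}
h(k)\ge\binom{k+n-1}{n-1}\quad\text{for all }k.
\end{equation}
Write $I=FI_1$, where $F$ is the greatest common divisor of the elements of $I$, and let $b=\deg F$. Then $I_1=R$ or $I_1$ has height at least two. If $b\le j$, Lemma \ref{l.basic}(iv) and (i) give
\[
h(k)=\av_{I_1,j-b}(k)\le h_{R/I_1}(k+r-b).
\]
The right side grows at most like $k^{n-2}$, contrary to \eqref{e.large}. So $b\ge r$, and for general $P$ we get
\[
[I\cap I_P^{k+1}]_{k+r}=F\cdot[I_1\cap I_P^{k+1}]_{k+r-b}=0.
\]
It follows that $h(k)=\dim[R]_k-\dim[I_1]_{k+r-b}$. In other words, $h$ is the Hilbert function of $A=R/x_0^{b-r}I_1$.

The ideals $x_0^{b-r}I_1$ and $I$ are isomorphic as modules, so $\pd A\le c$. Hence $A$ has a regular sequence of $n+1-c$ linear forms. The quotient by this sequence has the Hilbert function of $R'/L'$ for a lex-segment ideal $L'\subset R'$. Then $J=L'R$ satisfies $h_{R/J}=h$. It is $c$-admissible because it is strongly stable and all of its minimal generators lie in $R'$.
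\end{proof}

\section{The AV sequences of subschemes of $\PP^n$}\label{s.classification}

If $J$ is strongly stable, then $\av_{x_0^rJ,j}=h_{R/J}$ by Lemma \ref{l.basic}(iii). However, $x_0^rJ$ is usually not saturated. When $J$ is admissible, we can repair this by giving some of the generators a new leading term.

\begin{proposition}\label{p.construction}
Let $J$ be a $c$-admissible ideal generated in degrees at most $\rho$, where $\rho\ge1$. Let $\nu$ be the number of its minimal generators outside $R'$. Put $q=2\rho$ in characteristic zero, and let $q$ be the least power of $p$ with $q\ge2\rho$ in characteristic $p$.

For every $j\ge0$ with $j+1\ge q\nu$ there is a subscheme $X\subseteq\PP^n$ with $\pd R/I_X\le c$ and $\av_{X,j}=h_{R/J}$. If $J$ has height at least $c$, then $X$ can be taken to be ACM of codimension $c$.
\end{proposition}

\begin{proof}
Write $x=x_0$, $y=x_1$ and $\mathfrak n=(x_0,\dots,x_{c-1})$. Let $J_0$ be the ideal generated by the monomials of $J$ lying in $R'$. Let $g_1,\dots,g_\nu$ be the minimal generators of $J$ outside $R'$, of degrees $k_1\ge\dots\ge k_\nu$. If $\nu>0$, then $J$ contains a power of $y$, and so $x^\rho,y^\rho\in J_0$. If $J$ has height at least $c$, then it contains a power of $x_{c-1}$, and so $\mathfrak n^\rho\subseteq J_0$.

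Put $C=x^rJ_0+\mathfrak n^{r+2\rho}$ if $J$ has height at least $c$, and $C=x^rJ_0$ otherwise. Define
\[
\phi_i=x^{r+k_i-qi}y^{qi}\quad(1\le i\le\nu),\qquad I=C+(\phi_1-x^rg_1,\ \dots,\ \phi_\nu-x^rg_\nu).
\]

We first show that these binomials, together with the monomial generators of $C$, form a Gr\"obner basis in the reverse lexicographic order. The leading term of the $i$-th binomial is $\phi_i$, because $g_i$ involves a variable other than $x$ and $y$. By Buchberger's criterion it is enough to show that each S-polynomial lies in the monomial ideal $C$.

For two binomials, with indices $i<l$, the S-polynomial is
\[
\pm x^r\bigl(y^{q(l-i)}g_i-x^{q(l-i)+k_i-k_l}g_l\bigr),
\]
which lies in $x^rJ_0$. For the $i$-th binomial and a generator of $C$, it is $\pm x^rvg_i$, where $v$ is a monomial with $v\phi_i\in C$. If $v\phi_i\in x^rJ_0$, then $x^{qi-k_i}$ divides $v$, and $qi-k_i\ge\rho$. Otherwise $J$ has height at least $c$ and $v\phi_i\in\mathfrak n^{r+2\rho}$, so $v\in\mathfrak n^\rho$. In both cases $v\in J_0$, and hence $x^rvg_i\in C$.

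Thus $\init(I)=C+(\phi_1,\dots,\phi_\nu)$ is generated by monomials in $R'$. By (G3) we have $\pd R/I\le c\le n$, so $I$ is the saturated ideal of a subscheme $X$. If $J$ has height at least $c$, then so does $I$, and $X$ is ACM of codimension $c$.

Next we show that $\tau(I)\supseteq J$. Clearly $\tau(I)\supseteq J_0$. For any monomial $v$ we have
\[
vg_i-\tau(v\phi_i)=\tau\bigl(v(x^rg_i-\phi_i)\bigr)\in\tau(I).
\]
Here $\tau(v\phi_i)$ is a multiple of $y^q$, so it lies in $J_0$. Hence $vg_i\in\tau(I)$. Lemma \ref{l.basic}(i) now gives $\av_{X,j}\le h_{R/J}$.

For the opposite inequality, set
\[
T_i=\begin{cases}(x,y)^{r+k_i}&\text{in characteristic }0,\\ x^{r+k_i-qi}(x^q,y^q)^i&\text{in characteristic }p,\end{cases}
\qquad \widehat I=x^rJ+C+T_1+\dots+T_\nu .
\]
Since $\phi_i\in T_i$, we have $I\subseteq\widehat I$. The ideal $\widehat I$ is a monomial ideal fixed by all shears; in characteristic $p$ this uses that $q$ is a power of $p$.

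We claim that $\widehat I:x^r=J$. In characteristic zero, $T_i:x^r=(x,y)^{k_i}$, which lies in $J$ by admissibility. In characteristic $p$, we have $T_i:x^r\subseteq(x^{k_i},y^q)\subseteq J$. Also $C:x^r\subseteq J$. The claim follows, because all of these ideals are monomial. Lemma \ref{l.basic}(ii) and (iii) give $\av_{X,j}\ge\av_{\widehat I,j}=h_{R/J}$.
\end{proof}

We can now prove the classification. Recall that for $c=n$ the condition on the projective dimension holds for every non-empty subscheme.

\begin{theorem}\label{t.main}
Let $2\le c\le n$, and let $h$ be a non-zero sequence. The following are equivalent.
\begin{itemize}
\item[(a)] For some $j\ge0$ there is a subscheme $X\subseteq\PP^n$ with $\pd R/I_X\le c$ and $\av_{X,j}=h$.
\item[(b)] For every sufficiently large $j$ there is such a subscheme.
\item[(c)] There is a $c$-admissible ideal $J$ with $h_{R/J}=h$.
\end{itemize}
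The equivalence remains true if $X$ is required to be ACM of codimension $c$ and $J$ is required to have height at least $c$.
\end{theorem}

\begin{proof}
Proposition \ref{p.necessary} shows that (a) implies (c), Proposition \ref{p.construction} shows that (c) implies (b), and (b) clearly implies (a). For the last statement it remains to check that $J$ has height at least $c$ when $X$ has codimension $c$. This holds because $h(k)\le h_{R/I_X}(k+r)$ by Lemma \ref{l.basic}(i).
\end{proof}

\begin{corollary}\label{c.easy}
Let $h$ be an $O$-sequence with $h(1)\le n+1$.
\begin{itemize}
\item[(a)] If $h(1)\le n$, or if $h$ is differentiable, then $h$ is an AV sequence in $\PP^n$.
\item[(b)] In positive characteristic, $h$ is an AV sequence in $\PP^n$ if and only if it is differentiable or $h(k)<\binom{k+n-1}{n-1}$ for some $k$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $L$ be the lex-segment ideal with $h_{R/L}=h$. If $h(1)\le n$, then $x_0\in L$. Every other minimal generator $u$ then lies in $S$, so $x_1^{\deg u}\in L$ and $L$ is admissible. If $h$ is differentiable, we extend to $R$ the lex-segment ideal of $K[x_0,\dots,x_{n-1}]$ corresponding to $\Delta h$. The result is admissible. This proves (a).

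If $h(k)<\binom{k+n-1}{n-1}$, then $x_1^k\in L$, so $L$ is admissible in positive characteristic. Conversely, let $h=h_{R/J}$ with $J$ admissible. If no minimal generator of $J$ involves $x_n$, then $h$ is differentiable. Otherwise $J$ has height at least two, and the inequality holds for large $k$.
\end{proof}

In characteristic zero the numerical form of the classification uses a relative version of Macaulay's theorem. A \emph{piecewise lex-segment ideal} is a sum of ideals $L_iR$, where $L_i$ is a lex-segment ideal of $K[x_0,\dots,x_i]$.

\begin{theorem}[\cite{Sh}; see also \cite{MP, CS}]\label{t.Shakin}
Let $B$ be a piecewise lex-segment ideal and let $J\supseteq B$ be a homogeneous ideal. In each degree $k$, adjoin to $[B]_k$ the $\dim[J/B]_k$ lexicographically greatest monomials outside $B$. The resulting graded vector space is an ideal.
\end{theorem}

\begin{notation}
Let $h$ be a sequence of non-negative integers with $h(0)=1$ and $h(1)\le n+1$. For $e\ge1$, we call $h$ \emph{differentiable below $e$} if $(\Delta h(0),\dots,\Delta h(e-1))$ is an $O$-sequence. In this case let $L_e\subset K[x_0,\dots,x_{n-1}]$ be generated by the lex-segments of codimension $\Delta h(k)$ in the degrees $k<e$, and put
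\[
B_e=L_eR+(x_0,x_1)^e.
\]
This is a piecewise lex-segment ideal, and $h_{R/B_e}(k)=h(k)$ for $k<e$.

For $0\le a\le h_{R/B_e}(k)$, consider the $a$ lexicographically smallest monomials of degree $k$ outside $B_e$. Let $\mu_e(a,k)$ be the number of monomials of degree $k+1$ outside $B_e$ whose divisors of degree $k$ are all among these. This is the analogue for $R/B_e$ of Macaulay's bound $a^{\langle k\rangle}$.
\end{notation}

\begin{corollary}\label{c.numerical}
Assume $\operatorname{char}K=0$, and let $h$ be as above. Then $h$ is an AV sequence in $\PP^n$ if and only if either $h$ is differentiable, or there is an $e\ge1$ such that $h$ is differentiable below $e$ and
\begin{equation}\label{e.growth}
h(k+1)\le\mu_e(h(k),k)\quad\text{for all }k\ge e-1.
\end{equation}
\end{corollary}

\begin{proof}
Differentiable sequences are covered by Corollary \ref{c.easy}. Suppose that \eqref{e.growth} holds; note that each inequality ensures that the next one is defined. Let $[J]_k$ be spanned by all monomials of degree $k$ except the $h(k)$ smallest ones outside $B_e$. Then $[J]_k$ is the sum of $[B_e]_k$ and a lex-segment. The product of a lex-segment with $[R]_1$ is again a lex-segment, so \eqref{e.growth} says precisely that $J$ is an ideal. This ideal is strongly stable, contains $x_1^e$, and agrees with $L_eR$ in degrees less than $e$. So it is admissible, and Theorem \ref{t.main} applies.

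Conversely, let $h=h_{R/J}$ with $J$ admissible, and assume that $h$ is not differentiable. Then some minimal generator involves $x_n$, so there is a least $e$ with $x_1^e\in J$. With $R'=K[x_0,\dots,x_{n-1}]$, write
\[
J=\bigoplus_{a\ge0}J_{(a)}x_n^a,\qquad (x_0,x_1)^eR'\subseteq J_{(0)}\subseteq J_{(1)}\subseteq\dots\subseteq R'.
\]
By admissibility, $R'/J_{(0)}$ has Hilbert function $\Delta h$ in degrees less than $e$.

Replace each $J_{(a)}$ by the ideal that Theorem \ref{t.Shakin} assigns to it, relative to $(x_0,x_1)^eR'$. The inclusions are preserved, so we obtain an ideal $J^*\subset R$ with $h_{R/J^*}=h$. The replacement of $J_{(0)}$ contains $L_e$, so $J^*\supseteq B_e$. Applying Theorem \ref{t.Shakin} to this inclusion gives \eqref{e.growth}.
\end{proof}

\begin{corollary}\label{c.plane}
Assume $\operatorname{char}K=0$. A sequence $h$ of non-negative integers with $h(0)=1$ and $h(1)\le3$ is an AV sequence in $\PP^2$ if and only if either it is differentiable, or for some $e\ge1$ it is differentiable below $e$ and
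\[
h(e-1)\ge h(e)\ge h(e+1)\ge\cdots.
\]
In particular, $\av_{X,j}$ is unimodal for every subscheme $X\subseteq\PP^2$ and every $j$.
\end{corollary}

\begin{proof}
For $k\ge e-1$, the monomials of degree $k$ outside $B_e$ are the monomials $wx_2^{k-\deg w}$, where $w$ runs through the monomials of $K[x_0,x_1]$ outside $B_e$. They are ordered lexicographically according to the exponents of $w$. The divisors in degree $k$ of $wx_2^{k+1-\deg w}$ correspond to $w$ itself and, when they exist, to the smaller monomials $w/x_0$ and $w/x_1$. Hence $\mu_e(a,k)=a$, and we apply Corollary \ref{c.numerical}.
\end{proof}

The finite sequences in Corollary \ref{c.plane} are exactly the Hilbert functions of the artinian quotients of $K[x_0,x_1,x_2]$ with the Weak Lefschetz Property, as determined in \cite{HMNW}.

\begin{example}
The sequence $(1,4,6,a)$ is an $O$-sequence for $0\le a\le10$. In positive characteristic all of these are AV sequences in $\PP^3$, by Corollary \ref{c.easy}.

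Now assume $\operatorname{char}K=0$. The four quadrics of a strongly stable ideal with this Hilbert function are $x_0^2,x_0x_1,x_0x_2$ and one of $x_0x_3$, $x_1^2$. Admissibility forces the choice $x_1^2$, and this leaves only 8 monomials in degree 3. Hence $(1,4,6,a)$ is an AV sequence in $\PP^3$ if and only if $a\le8$.
\end{example}

\section{Reduced subschemes and finite sets of points}\label{s.reduced}

From now on $j$ is prescribed. When $h(1)\le n-1$, neither this nor the requirement that $X$ be reduced restricts the sequences that occur.

\begin{theorem}\label{t.reduced}
Let $j\ge0$, and let $h$ be an $O$-sequence with $h(1)\le n-1$. Then there is a reduced subscheme $X\subset\PP^n$ with $\av_{X,j}=h$. If $h$ is finite, $X$ can be taken to be a finite set of points. If $h(1)\le n-2$, we can also arrange that $X$ admits an unexpected hypersurface of degree $m+j$ for multiplicity $m$ whenever $m\ge3$ and $h(m-1)>0$.
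\end{theorem}

\begin{proof}
Take a monomial ideal of $K[x_2,\dots,x_n]$ whose quotient has Hilbert function $h$. Its distraction \cite{Hart, GMR} is a radical ideal $\mathfrak a\subset S$ such that $x_1$ is a non-zerodivisor on $S/\mathfrak a$ and $\Delta h_{S/\mathfrak a}=h$. The ideal
\begin{equation}\label{e.three}
I=(x_0x_1,x_0x_2)+x_1\mathfrak aR=(x_1,x_2)\cap(x_0,x_1)\cap(x_0,\mathfrak a)
\end{equation}
is then radical and saturated. We claim that $\av_{I,0}=h$.

Let $P=(1,a_1,\dots,a_n)$ be general, and let $\lambda=a_1x_2-a_2x_1\in I_P$. We have $x_0\lambda\in I$ and $[R]_k=x_0[R]_{k-1}+[I_P^k]_k$. Hence $\lambda[R]_k\subseteq I+I_P^{k+1}$, and we may compute $\av_{I,0}$ in $\bar R=R/(\lambda)$. The image of $I$ in $\bar R$ is $x_1\cdot(x_0,\mathfrak a)\bar R$. Since $x_1(P)\ne0$, we have
\[
[\bar R]_{k+1}=x_1[\bar R]_k\oplus[I_P^{k+1}\bar R]_{k+1}.
\]
Therefore
\[
[R/(I+I_P^{k+1})]_{k+1}\cong[\bar R/(x_0,\mathfrak a)\bar R]_k=[S/(\mathfrak a,\lambda)]_k.
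\]
The form $\lambda$ is a general member of a pencil containing $x_1$, so it is a non-zerodivisor on $S/\mathfrak a$. The last space thus has dimension $h(k)$, which proves the claim.

Let $F$ be a product of $j$ general linear forms. Then $FI=(F)\cap I$ is the ideal of a reduced subscheme $X$, and $\av_{X,j}=h$ by Lemma \ref{l.basic}(iv).

Suppose $h(k_0)=0$. Since $X$ is reduced, it has a finite subset $Z$ with $[I_Z]_t=[I_X]_t$ for all $t\le k_0+r$. Then $\av_{Z,j}(k)=h(k)$ for $k\le k_0$. For $k>k_0$ both sides vanish, by Lemma \ref{l.basic}(ii).

Finally, if $h(1)\le n-2$, then $\mathfrak a$ contains a linear form. Each of the three schemes on the right of \eqref{e.three} then lies in a hyperplane through $P$. Multiplying the equations of these hyperplanes by $F$ and by $m-3$ further linear forms in $I_P$, we see that $\adim(X,m+j,m)>0$ for $m\ge3$. The same holds for $Z$.
\end{proof}

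The bound on $h(1)$ cannot be improved, even if we allow non-reduced schemes.

\begin{proposition}\label{p.sharp}
For every $n\ge2$ and $j\ge0$ there is a finite $O$-sequence $h$ with $h(1)=n$ which is not equal to $\av_{X,j}$ for any subscheme $X\subseteq\PP^n$.
\end{proposition}

\begin{proof}
Fix $k\ge2$ and a subscheme $X$, and choose general coordinates. Let $A=R/I_X$, and let $G\subseteq A$ be the $S$-submodule generated by $1,x_0,\dots,x_0^j$. By Lemma \ref{l.basic}(i), $\av_{X,j}(i)=\dim[A]_{i+r}-\dim[G]_{i+r}$ for $i=k-1,k$. Since $h_A$ is non-decreasing,
\[
\av_{X,j}(k-1)-\av_{X,j}(k)\le\Delta h_G(k+r)\le\dim[G/x_nG]_{k+r}\le r\binom{k+r+n-2}{n-2}.
\]
For the Hilbert function of $S/(x_1,\dots,x_n)^k$, the corresponding difference is $\binom{k+n-2}{n-1}$. This exceeds the bound when $k$ is large.
\end{proof}

\section{Irreducible ACM varieties}\label{s.ACM}

In the proof of Theorem \ref{t.reduced}, the equations of lowest degree confined the computation to a linear space through $P$. To obtain irreducible examples we use the same idea with a determinantal variety that has exactly one $(j+2)$-secant line through a general point. The twisted cubic and the Bordiga surface are classical instances of such varieties.

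\begin{theorem}\label{t.ACM}
Let $j\ge0$, and let $h$ be any $O$-sequence. Then for some $N$ there is a normal, irreducible ACM variety $X\subset\PP^N$ with $\av_{X,j}=h$. If $h$ is finite, then $X$ can be taken to be smooth of any prescribed dimension $\delta\ge1$.
\end{theorem}

\begin{proof}
Fix $\delta\ge1$ and $\ell\ge\max\{1,h(1)\}$. Let $J\subset T=K[y_0,\dots,y_\ell]$ be the lex-segment ideal with $h_{T/J}=h$, and let $k_1,\dots,k_\nu$ be the degrees of its minimal generators. Put $s=r+1$, $b=\nu+\delta$ and $w=rb$.

\emph{Step 1: the construction.} In the space of $s\times(s+b)$ matrices, the maximal minors define a Cohen-Macaulay variety of codimension $b+1$. It is smooth away from the matrices of rank at most $s-2$, which have codimension $2b+4$ in the space of matrices \cite{BV}. Let $U$ be a general linear subspace of dimension $sb+2$. The minors define an ACM scheme $W_0\subset\PP(U)$ of dimension $w$. By Bertini's theorem, it is smooth outside a subset of codimension at least $b+3$.

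Let $K[U]$ be the ring of polynomial functions on $U$. In this proof $R=K[U][y_1,\dots,y_\ell]$ is the coordinate ring of $\PP^N$, and $W\subset\PP^N$ is the cone over $W_0$. Its vertex has codimension $w+1\ge b+1$ in $W$. Let $\Sigma$ be the union of the vertex and the cone over the singular locus of $W_0$. Then $\Sigma$ has codimension at least $b+1$ in $W$.

Define an ideal of $R$ by
\[
\widetilde J=\bigoplus_{y_0^av\in J}K[U]_{r+a}\cdot v,
\]
where $a\ge0$ and $v$ runs through the monomials in $y_1,\dots,y_\ell$. Since $J$ is strongly stable, $\widetilde J$ is fixed by all substitutions $y_i\mapsto y_i+\lambda_i$ with $\lambda_i\in K[U]_1$. Since $y_0^{k_i}\in J$, it contains $K[U]_{r+k_i}$. Choose general forms $f_i\in[\widetilde J]_{r+k_i}$, and let $X$ be defined by
\[
I=I_W+(f_1,\dots,f_\nu).
\]

\emph{Step 2: $\av_{I,j}=h$.} Let $M$ be a matrix of rank $s$. The matrices whose rows lie in the row space of $M$ form a subspace of codimension $sb$, and a general $U$ containing $M$ meets this subspace in dimension 2. The variety of pairs $(M,U)$ with $M\in U$ is irreducible. So the same holds for our general $U$ and a general $M\in U$. Let $P\in\PP^N$ be any point lying over such an $M$.

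After constant column operations, $M=(\mathrm{Id}\mid0)$. Write the matrix of linear forms on $U$ correspondingly as $(A\mid B)$. The $sb$ entries of $B$ cut out a subspace of dimension 2 in $U$, so they are linearly independent. Complete them to a basis of $K[U]_1$ by forms $x_0,x_1$ with $x_0(M)=1$ and $x_1(M)=0$. Subtracting multiples of $x_0$ from $y_1,\dots,y_\ell$ does not change the description of $\widetilde J$, so we may assume that they vanish at $P$. Then $P$ plays the role of $Q$, and $S$ is generated by $x_1$, the entries of $B$, and $y_1,\dots,y_\ell$. The matrix $A-x_0\,\mathrm{Id}$ has entries in $S$.

Consider the $S$-module
\[
\mathcal M=R\big/\bigl(I_W+S+Sx_0+\dots+Sx_0^{r-1}\bigr).
\]
The minor $\det A$ is monic of degree $r+1$ in $x_0$, so $\mathcal M$ is generated by $x_0^r$. By Cramer's rule, the entries of $\operatorname{adj}(A)B$ are maximal minors up to sign. They equal the entries of $x_0^rB$ plus terms of lower degree in $x_0$. Hence the entries of $B$ annihilate $\mathcal M$. Modulo these entries, $I_W$ is generated by a single form in $K[x_0,x_1]$, monic of degree $r+1$ in $x_0$. It follows that $\mathcal M$ is a free module over $K[x_1,y_1,\dots,y_\ell]$ with basis $x_0^r$.

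Renaming $x_1$ as $y_0$, we identify $\mathcal M$ with $T(-r)$. The projection $\pi:R\to T(-r)$ maps $K[U]_{r+a}\cdot v$ onto $K\cdot y_0^av$, so $\pi(\widetilde J)=J$. Thus $\pi(I)$ is an ideal of $T$ contained in $J$, and
\[
\dim[R/(I+I_P^{k+1})]_{k+r}=\dim[T/\pi(I)]_k\ge h(k).
\]
This applies to a general $P$, so $\av_{I,j}\ge h$.

On the other hand, fix one such $P$ before choosing the $f_i$. The condition that $\pi(f_1),\dots,\pi(f_\nu)$ generate $J$ is open and non-empty, so it holds for general $f_i$. At this $P$ we then have $\pi(I)=J$, and Lemma \ref{l.basic}(i) gives $\av_{I,j}\le h$.

\emph{Step 3: the geometry of $X$.} Let $\xi\in W\setminus\Sigma$. A linear space through $\xi$ complementary to the vertex meets $W$ in a copy of $W_0$, which is smooth of dimension $w$ at $\xi$. The subspace $K[U]_{r+k_i}$ of $[\widetilde J]_{r+k_i}$ maps onto the space of first order jets of this copy at $\xi$. Consider the tuples $(f_1,\dots,f_\nu)$ that vanish at $\xi$ and have linearly dependent differentials on $W$ there. Their differentials are also dependent on the copy of $W_0$, so these tuples form a set of codimension at least
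\[
\nu+(w-\nu+1)=w+1\ge b+1.
\]
Now let $\xi$ vary. For general $f_i$, a dimension count shows that $X$ is smooth and of codimension $\nu$ in $W$, outside a set of codimension at least $b+1$ in $W$.

Every component of $X$ has codimension at most $\nu$ in $W$, and $\nu<b+1$. So $X$ has pure codimension $\nu$ in $W$, and $f_1,\dots,f_\nu$ is a regular sequence on the Cohen-Macaulay ring $R/I_W$. Hence $I=I_X$, and $X$ is ACM of dimension $w+\ell-\nu>\delta$. Its singular locus has codimension at least $b+1-\nu=\delta+1\ge2$. By Serre's criterion $X$ is normal. It is connected because it is ACM of positive dimension, so it is irreducible.

Finally, suppose $h(k_0)=0$. Intersect $X$ with $\dim X-\delta$ general hypersurfaces of degree greater than $k_0+r$. The intersection $Y$ misses the singular locus of $X$, so it is a smooth, irreducible ACM variety of dimension $\delta$. We have $I_Y\supseteq I_X$, with equality in degrees at most $k_0+r$. As in the proof of Theorem \ref{t.reduced}, this gives $\av_{Y,j}=h$.
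\end{proof}

\end{document}
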